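\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\LARGE \bf Baryon Asymmetry from the Type II Radiative\\[4pt] Seesaw with One Light Higgs Triplet\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Type II radiative seesaw model of neutrino mass and dark matter can also produce the baryon asymmetry of the Universe. No field is added, no resonance is used, and the single Higgs triplet may be as light as 500 GeV. We obtain the one-loop neutrino mass matrix to all orders in the soft breaking of lepton number. From it we derive a sharp bound on the CP asymmetry in dark scalar decay, which depends on the ratio of the neutrino mass to the dark-matter mass splitting $\delta$ and does not grow with the seesaw scale. An explicit example, with every new particle below 20 TeV, yields the observed asymmetry from zero initial abundance. Under stated conditions, the bound confines $\delta$ to lie between the present limit of 0.57 MeV and a few MeV.
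\end{abstract}

\section{Introduction}

Majorana neutrino masses violate lepton number $L$, so their origin may also be the origin of the baryon asymmetry~\cite{fy}. In the Type II seesaw, they come from a scalar triplet $\xi=(\xi^{++},\xi^+,\xi^0)$ with $\langle\xi^0\rangle=u$, through
\begin{equation}
-{\cal L}=\frac{({\cal M}_\nu)_{ij}}{2u}\,\xi^0\nu_i\nu_j+\ldots+{\rm H.c.}
\label{eff}
\end{equation}
However, the decays of one triplet have no CP asymmetry. Thermal leptogenesis then calls for a second source of neutrino mass~\cite{ms}, and in the absence of a resonance it requires a triplet mass above about $10^9$ GeV~\cite{dnn}. Light triplets have been accommodated with resonant or enlarged triplet sectors~\cite{more}, with a Majoron background~\cite{berbig}, and with an Affleck--Dine condensate formed during inflation~\cite{bhm}.

In the Type II radiative seesaw, proposed by Ma~\cite{m15} and developed by Fraser, Kownacki, Ma, and Popov~\cite{fkmp}, Eq.~(\ref{eff}) is generated by a loop of dark particles in which $L$ is softly broken. Guo, Han, and Liao~\cite{ghl} have studied its dark-matter and collider phenomenology in detail. In these studies the neutrino mass is computed to first order in the soft breaking, and the dark particles have masses of at most a few hundred GeV. Their decay and oscillation rates then exceed the Hubble rate at the electroweak scale by many orders of magnitude, so any earlier $B-L$ asymmetry is erased. Can the same Lagrangian create an asymmetry instead?

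We show that it can, if the dark fermion is lighter than the dark scalars. To our knowledge this is the first example of nonresonant thermal leptogenesis near 10 TeV in which one light triplet supplies all of the neutrino mass.

Several of the ingredients are known. A triplet was used to split a dark fermion doublet in Ref.~\cite{as}. Leptogenesis from scalar decays appears in Refs.~\cite{fgnp,gu}, the latter with softly broken $L$. Decays into a lepton and a dark doublet were used in singlet--doublet models~\cite{kmss,pss}, which have additional fermions and for which lower scales than ours have been reported. Avoiding washout by late decay is an idea of Refs.~\cite{cs,racker}. The closest analysis is that of Hugle, Platscher, and Schmitz~\cite{hps} for the Type I radiative seesaw, where 10 TeV is reached with one feebly coupled singlet whose thermal abundance is assumed. Their bound on the CP asymmetry, like that of Davidson and Ibarra~\cite{di}, is proportional to the mass of the decaying particle. The Type II bound derived below is not, and this is why it limits the dark-matter splitting from above.

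\section{Neutrino Masses for Arbitrary Soft Breaking}

The fields are those of Ref.~\cite{fkmp}: the triplet $\xi$ and a Dirac doublet $(N,E)$, both with $L=0$, and three complex singlets $s_\alpha$ with $L=1$. All dimension-four terms conserve $L$. We use left-handed two-component spinors $\ell_i=(\nu_i,l_i)$, $\psi=(N,E)_L$, and $\chi=(N,E)_R^c$, so that
\begin{align}
-{\cal L}={}&\Big[m_E\,\psi\chi+f_{i\alpha}s_\alpha^*\,\ell_i\chi+\tfrac12f_R^*\,\bar\xi^0\chi^0\chi^0+\tfrac12f_L\,\xi^0\psi^0\psi^0+\tfrac12\Delta_{\alpha\beta}s_\alpha s_\beta+{\rm H.c.}\Big]\nonumber\\
&+(m_s^2)_{\alpha\beta}s_\alpha^*s_\beta+\ldots
\end{align}
The matrix $\Delta$ breaks $L$ to $(-1)^L$. The trilinear term $\mu\,\xi^\dagger\Phi\Phi$ gives $u\simeq|\mu|v^2/M_\xi^2$, where $v=174$ GeV. As a result, $N$ splits into two Majorana fermions with mass difference
\begin{equation}
\delta=|f_R+f_L|\,u .
\end{equation}

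Let $\sigma_a$ be the six real scalar mass eigenstates, with $M_1\le M_2\le\ldots\le M_6$. Then $s_\alpha^*=V_{\alpha a}\sigma_a$, where $V=(1,-i1)O/\sqrt2$ and $O$ is a real orthogonal $6\times6$ matrix. The couplings of $\sigma_a$ to $\ell_i\chi$ form a flavor vector $y_a$, which is the $a$th column of $fV$. Since $VV^T=0$,
\begin{equation}
\sum_a y_ay_a^T=0 .
\label{sum}
\end{equation}

To first order in $u$, the Euclidean $\chi^0\chi^0$ propagator is $u(f_Rk^2-f_Lm_E^2)/(k^2+m_E^2)^2$. In the loop it multiplies $\sum_ay_ay_a^T/(k^2+M_a^2)$. By Eq.~(\ref{sum}) we may subtract $1/k^2$ from each scalar propagator, after which every term converges. Up to an overall sign, which may be absorbed in $\nu_i$, the result is
\begin{equation}
{\cal M}_\nu=\frac{u}{16\pi^2}\sum_ay_ay_a^T\,[f_RG_R(x_a)+f_LG_L(x_a)],\qquad x_a=\frac{M_a^2}{m_E^2},
\label{mnu}
\end{equation}
where
\begin{align}
G_R(x)&=\int_0^\infty\frac{x\,t\,dt}{(t+1)^2(t+x)}=\frac{x^2\ln x}{(x-1)^2}-\frac{x}{x-1},\\
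G_L(x)&=-\int_0^\infty\frac{x\,dt}{(t+1)^2(t+x)}=\frac{x\ln x}{(x-1)^2}-\frac{x}{x-1}.
\end{align}
This holds for any size and flavor structure of $\Delta$. The derivatives $G_{R,L}'$ are the functions $F_{R,L}$ of Ref.~\cite{fkmp}, whose formula is recovered for one scalar at first order in $\Delta$.

We will need the representation
\begin{equation}
xG_R'(x)=\int_0^\infty\frac{dt}{(1+t)^2}\left(\frac{xt}{1+xt}\right)^2 ,
\label{mono}
\end{equation}
which shows that $xG_R'$ is positive and increases to 1. Thus the $f_R$ term does not decouple as the scalars become heavy. In contrast, $xG_L'\simeq(2-\ln x)/x$ tends to zero. From here on we set $f_L=0$. This choice is protected by a phase rotation of $\psi$, which is broken only softly by $m_E$. We take $f_R>0$, so that $\delta=f_Ru$.

Equation~(\ref{mnu}) may now be written as an integral over squared mass:
\begin{equation}
{\cal M}_\nu=\frac{\delta}{16\pi^2}\int_0^\infty P(\omega)\,dG_R(\omega/m_E^2),\qquad P(\omega)=\sum_{M_a^2>\omega}y_ay_a^T .
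\end{equation}
With $\|P\|$ denoting the largest singular value, we define
\begin{equation}
\bar m=\frac{\delta}{16\pi^2}\int_0^\infty\|P(\omega)\|\,dG_R(\omega/m_E^2).
\end{equation}
This is at least the largest neutrino mass, and it is of the same order unless different scalars cancel one another in ${\cal M}_\nu$. For the flavor structure of Ref.~\cite{fkmp}, in which each $s_\alpha$ gives mass to one neutrino eigenstate, the triangle inequality gives $\bar m\le m_1+m_2+m_3$.

\section{Dark Scalar Decay and CP Asymmetry}

Let $m_E<M_1<M_2$, with $M_2-M_1$ much greater than the scalar widths. Define
\begin{equation}
\rho=m_E^2/M_1^2,\qquad \beta=1-\rho,\qquad z_b=M_b^2/M_1^2 .
\end{equation}
Being real, $\sigma_1$ decays both to $\ell\chi$ and to $\bar\ell\bar\chi$. Its total width and CP asymmetry are
\begin{equation}
\Gamma_1=\frac{|y_1|^2\beta^2M_1}{4\pi},\qquad
\epsilon=\frac{\Gamma(\sigma_1\to\ell\chi)-\Gamma(\sigma_1\to\bar\ell\bar\chi)}{\Gamma_1}.
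\end{equation}

By unitarity, the absorptive part of the one-loop amplitude is the tree amplitude multiplied by the $J=0$ rescattering amplitude. The $L$-conserving part of the latter is a Hermitian matrix in flavor, so it drops out of the rate summed over flavors. The $L$-violating process
$\bar\ell(p_3)\bar\chi(p_4)\to\ell(p_1)\chi(p_2)$ proceeds by $\sigma_b$ exchange in the direct and crossed channels. These have isospin factors 2 and 1, and a relative minus sign from Fermi statistics.

Let $w=(1+\cos\theta)/2$, where $\theta$ is the angle between the two leptons. Then $p_1\cdot p_3=\beta^2M_1^2(1-w)/2$, and the spin sums in the interference with the tree amplitude are respectively
\begin{align}
4(p_1\cdot p_2)(p_3\cdot p_4)&=\beta^2M_1^4,\\
2[(p_1\cdot p_2)(p_3\cdot p_4)+(p_1\cdot p_4)(p_2\cdot p_3)-(p_1\cdot p_3)(p_2\cdot p_4)]&=w\beta^2M_1^4 .
\end{align}
The crossed propagator carries $(p_1-p_4)^2=(\rho^2-\beta^2w)M_1^2$. We divide by the tree-level spin sum $\beta M_1^2$, multiply by the phase-space factor $\beta/16\pi$, and average over $w$. The amplitude for $\sigma_1\to\ell_i\chi$ is then proportional to
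\begin{equation}
y_{i1}^*+\frac{i}{16\pi}\sum_{b\ge2}y_{ib}^*\,(y_b^\dagger y_1)\,g(z_b),
\label{amp}
\end{equation}
where
\begin{align}
g(z)&=\beta^2\left[\frac{2}{z-1}-\int_0^1\frac{w\,dw}{z-\rho^2+\beta^2w}\right]\nonumber\\
&=\frac{2\beta^2}{z-1}-1+\frac{z-\rho^2}{\beta^2}\ln\left(1+\frac{\beta^2}{z-\rho^2}\right).
\end{align}
The conjugate decay has $y\leftrightarrow y^*$. With $\hat y=y_1/|y_1|$, we obtain
\begin{equation}
\epsilon=\frac1{8\pi}\sum_{b\ge2}{\rm Im}[(\hat y^\dagger y_b)^2]\,g(z_b).
\label{eps}
\end{equation}
This is independent of $|y_1|$, so $\sigma_1$ may be long-lived without any loss of asymmetry.

To connect $\epsilon$ with neutrino mass, we use Eq.~(\ref{sum}) to write
\begin{equation}
\sum_{b\ge2}y_by_b^Tg(z_b)=-y_1y_1^T\,g(z_2)+\int_{M_2^2}^\infty P(\omega)\,dg(\omega/M_1^2).
\end{equation}
The first term is real when contracted with $\hat y^\dagger$ and $\hat y^*$. Hence
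\begin{equation}
\epsilon=-\frac1{8\pi}\int_{M_2^2}^\infty h(\omega/M_1^2)\,{\rm Im}[\hat y^\dagger P(\omega)\hat y^*]\,dG_R,\qquad
h(z)=\left.\frac{-zg'(z)}{xG_R'(x)}\right|_{x=z/\rho}.
\end{equation}
The same matrix $P$ therefore controls both $\epsilon$ and ${\cal M}_\nu$.

The weight $h$ is positive and decreasing for $z>1$. To see this, let $b=\beta^2w-\rho^2>-1$. Then
\begin{align}
-zg'&=\beta^2\left[\frac{2z}{(z-1)^2}-\int_0^1\frac{z\,w\,dw}{(z+b)^2}\right],\\
(-zg')'&=-\beta^2\left[\frac{2(z+1)}{(z-1)^3}-\int_0^1\frac{(z-b)\,w\,dw}{(z+b)^3}\right].
\end{align}
In each bracket the integral is less than a quarter of the first term. The numerator of $h$ is thus positive and decreasing, and the denominator is positive and increasing by Eq.~(\ref{mono}). Since $|\hat y^\dagger P\hat y^*|\le\|P\|$, we conclude that
\begin{equation}
|\epsilon|\le2\pi\,h(z_2)\,\frac{\bar m}{\delta}
\label{bound}
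\end{equation}
for arbitrary $f$, $m_s^2$, and $\Delta$. For $m_E\ll M_1$, $h\simeq3.9,\ 0.80,\ 0.23$ at $M_2/M_1=\sqrt2,\ 2,\ 3$. In this limit the overall scalar mass scale has disappeared from the bound.

The coefficient cannot be improved. Take diagonal soft terms, a negligible $|y_1|$, and orthogonal couplings for $s_2$ and $s_3$, with a common mass and a common $\Delta$. Then $\bar m=m_3$. If $\hat y$ is parallel to the coupling of $s_3$ with relative phase $\pi/4$, equality is approached as $\Delta/m_s^2$ becomes small.

\section{Dark Scalar Production and Baryon Asymmetry}

We now give a parameter point which reproduces the observed ratio of baryon number to entropy, $Y_B=8.7\times10^{-11}$~\cite{planck}. We use the customary Boltzmann equations, with kinetic equilibrium, Maxwell--Boltzmann collision terms, and no thermal masses. Sphalerons are switched off at $T_{\rm sph}=132$ GeV~\cite{drt}. The solutions are bounded analytically, and every number below comes from a closed formula.

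Choose
\begin{gather}
m_E=1.1~{\rm TeV},\quad M_\xi=500~{\rm GeV},\quad u=0.1~{\rm GeV},\quad f_R=0.007,\nonumber\\
M_1=11~{\rm TeV},\quad m_s^2=2M_1^2\,{\rm diag}(1,1,1),\quad \Delta=M_1^2\,{\rm diag}(-1,\,0.2,\,0.2),\\
f_{i2}=0.0045\,U_{i2}^*,\quad f_{i3}=0.0108\,U_{i3}^*,\quad y_{i1}=f_{i1}/\sqrt2=1.3\times10^{-8}\,e^{-i\pi/4}\,U_{i3}^*,\nonumber
\end{gather}
where $U$ is the observed lepton mixing matrix. Then $\delta=0.7$ MeV and $\sigma_1=\sqrt2\,{\rm Re}\,s_1$. The components of $s_{2,3}$ have $z=1.8$ and $2.2$, so $M_2=1.34M_1=14.8$ TeV. This is more than $10^4$ widths away from resonance.

The remaining state ${\rm Im}\,s_1$ is at 19 TeV. We include the soft term $0.02M_1^2({\rm Im}\,s_1)({\rm Re}\,s_3)$, which gives it a width of about $10^{-5}$ GeV and keeps it in equilibrium. This term changes ${\cal M}_\nu$ and $\epsilon$ by less than one part in $10^3$. The only quartic coupling of $s_1$ that we switch on is $\lambda|s_1|^2\Phi^\dagger\Phi$. Small values of $y_1$ and $\lambda$ are technically natural, because $\sigma_1\to-\sigma_1$ is a symmetry for $y_1=0$, and $\sigma_1$ is free if $\lambda=0$ as well.

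Using $G_R(220)-G_R(180)=0.193$ and $g(1.8)-g(2.2)=0.788$ in Eqs.~(\ref{mnu}) and (\ref{eps}), we find
\begin{equation}
{\cal M}_\nu=U^*\,{\rm diag}(0,\ 0.0087,\ 0.050)\,U^\dagger~{\rm eV},\qquad \epsilon=-1.83\times10^{-6}.
\end{equation}
The masses agree with oscillation data for normal ordering. Each $y_b$ is either parallel or orthogonal to $y_1$, so the asymmetry in flavor $i$ is $|U_{i3}|^2\epsilon$. It remains to find how many $\sigma_1$ are made and how much of their asymmetry survives.

Production occurs at $T\sim M_1$ through $\Phi\Phi^\dagger\leftrightarrow\sigma_1\sigma_1$. Decays and inverse decays of $\sigma_1$ are negligible at that time, because $\Gamma_1<10^{-3}H(M_1)$, where $H=1.66\sqrt{g_*}\,T^2/M_{Pl}$. With $\zeta=M_1/T$, the thermally averaged annihilation cross section is $\lambda^2K_1^2(\zeta)/[16\pi M_1^2K_2^2(\zeta)]$. Writing the number density as $AT^3/\pi^2$, we have
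\begin{equation}
\frac{dA}{d\zeta}=a\,(p-kA^2),\qquad p=\frac{\zeta^2K_1^2}{4},\qquad k=\frac{K_1^2}{\zeta^2K_2^2},
\end{equation}
where, for $g_*\simeq126$,
\begin{equation}
a=\frac{\lambda^2M_1}{16\pi^3H(M_1)}=\frac{\lambda^2}{8.3\times10^{-12}} .
\end{equation}

We start from $A(0)=0$. Let $I=\int_0^\zeta p$ and $J=\int_0^\zeta k$. Clearly $A\le aI$. The function $\tilde A=aI/(1+a^2IJ)$ obeys
\begin{equation}
\tilde A'=ap\,(\tilde A/aI)^2-ak\tilde A^2\le a(p-k\tilde A^2),
\end{equation}
so $A\ge\tilde A$. Now $I(\infty)=3\pi^2/128$. The inequality $K_1/K_0<1+1/(2\zeta)$ implies $\zeta K_2/K_1=2+\zeta K_0/K_1>\zeta+3/2$, so $J(\infty)<2/3$. The final abundance thus satisfies
\begin{equation}
\frac{0.231\,a}{1+0.155\,a^2}\le A_\infty\le0.232\,a,\qquad
Y_\sigma=\frac{45A_\infty}{2\pi^4g_*}=1.83\times10^{-3}A_\infty .
\label{abund}
\end{equation}
The lower bound exceeds 0.29 at $a=2.5$. By continuity, every value of $A_\infty$ between 0 and 0.29 is obtained for some $\lambda<5\times10^{-6}$.

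Consider next the washout, keeping all three flavors and all spectator processes. At the temperatures of interest, the standard-model interactions are in equilibrium, and so are those due to $f_R$ and $\mu\simeq1$ GeV. They conserve only the hypercharge ${\cal Y}$ and the charges $q_i=B/3-L_i$. Summing over species with weight 1 for Weyl fermions and 2 for complex scalars gives
\begin{equation}
\sum q_iq_j=3\delta_{ij}+\frac49,\qquad \sum q_i{\cal Y}=\frac83,\qquad \sum{\cal Y}^2=10+n .
\end{equation}
Here $n$ falls from 8 to 1 as $\xi$ and $(N,E)$ become nonrelativistic. At zero total hypercharge, the densities of the $q_i$ are related to their chemical potentials by the matrix $T^2X/6$, where
\begin{equation}
X_{ij}=3\delta_{ij}+\frac49-\frac{64}{9(10+n)} .
\end{equation}
Its eigenvalue along $(1,1,1)$ is $X_0=(66+13n)/(30+3n)$, which falls from $85/27$ to $79/33$. The other two eigenvalues are 3. The same counting gives $B=c(B-L)$ with $c=(24+4n)/(66+13n)$. Allowing also for the broken-phase value $12/37$~\cite{ht}, we have $0.32<c\le28/79$.

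The equations for the yields $Y=(Y_e,Y_\mu,Y_\tau)$ of the $q_i$ are linear, so we may follow the contribution of each decay separately. Once produced, it evolves according to
\begin{equation}
\frac{dY}{dt}=-\frac{6}{T^3}RX^{-1}Y,\qquad R=\sum_r\gamma_r\,d_rd_r^T,
\end{equation}
where reaction $r$ has rate density $\gamma_r$ and changes the three charges by the vector $d_r$. Let $Y_{B-L}=\sum_iY_i$, let $Y_\perp$ be the part of $Y$ orthogonal to $(1,1,1)$, and define
\begin{equation}
Q^2=3X_0\,Y^TX^{-1}Y=Y_{B-L}^2+X_0|Y_\perp|^2 .
\end{equation}
Since $R$ is positive semidefinite and $X_0$ decreases with time, $Q$ never increases. At production, $Q<1.25\,|Y_{B-L}|$ because $\sum_i|U_{i3}|^4<1/2$. Only the $L$-violating part $R_V$ of $R$ changes $Y_{B-L}$. Using $\sqrt3\,|X^{-1}Y|\le(33/79)Q$, we obtain
\begin{equation}
\left|\frac{dY_{B-L}}{dt}\right|\le WQ,\qquad W=\frac{198}{79}\,\frac{\|R_V\|}{T^3}.
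\end{equation}

Let $T_0=M_2/30=492$ GeV, and let $\tau$ be the integral of $W$ over all times after $T_0$. A contribution produced after $T_0$ is altered by a fraction of at most $1.25\tau$. One produced before $T_0$ ends with at most 1.25 times its original magnitude, whatever its final sign. There are three contributions to $\tau$, which we bound using $H\ge1.4\times10^{-18}\,T^2/{\rm GeV}$.

The first is from the inverse decays $\ell\chi\to\sigma_b$ with $b\ge2$ and their conjugates. They have $|d_r|=1$ and contribute $\Gamma_bM_b^2TK_1(M_b/T)/2\pi^2$ in total for each $b$. Since $\sum_b\Gamma_b/H(M_b)<5.3\times10^8$,
\begin{equation}
\tau_{\rm ID}\le\frac{99}{79\pi^2}\,(5.3\times10^8)\int_{30}^\infty\zeta^3K_1(\zeta)\,d\zeta\simeq0.043,
\end{equation}
the integral being $6.4\times10^{-10}$.

The second is from off-shell exchange, which gives $\ell_i\chi\leftrightarrow\bar\ell_j\bar\chi$ and $\ell_i\ell_j\leftrightarrow\bar\chi\bar\chi$. The coefficient is $C=\sum_by_by_b^T/M_b^2$, with ${\rm Tr}\,C^\dagger C=2.5\times10^{-27}~{\rm GeV}^{-4}$. We neglect $m_E$, which overestimates these rates. The squared amplitudes summed over isospin are then $4|C_{ij}|^2(\hat s^2+\hat t^2+\hat s\hat t)$ and $4|C_{ij}|^2(\hat t^2+\hat u^2+\hat t\hat u)$. Both have the angular average $10|C_{ij}|^2\hat s^2/3$, which corresponds to the rate density
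\begin{equation}
\frac{T}{512\pi^5}\int_0^\infty d\hat s\,\sqrt{\hat s}\,K_1(\sqrt{\hat s}/T)\,\frac{10}{3}|C_{ij}|^2\hat s^2=\frac{5|C_{ij}|^2T^8}{\pi^5}.
\end{equation}
The second process and its conjugate together count half as much as the first, owing to identical particles. With $|d_r|^2\le4$,
\begin{equation}
\tau_{\rm off}\le\frac{198}{79}\,\frac{30}{\pi^5}\,\frac{{\rm Tr}\,C^\dagger C\;T_0^5}{3H(T_0)}\simeq0.017 .
\end{equation}
The mean value of $\hat s$ is $48T^2\lesssim0.05M_2^2$, so corrections to the contact approximation are at the level of 20\% of this number.

The third is from $\ell\ell\leftrightarrow\xi^\dagger$ through Eq.~(\ref{eff}). The partial width $M_\xi\sum_im_i^2/(32\pi u^2)$ is only $4\times10^{-6}H(M_\xi)$, which is negligible. It is therefore safe to use $\tau<0.1$.

The value of $|y_1|$ has been chosen so that $\Gamma_1t=3$ at $T_{\rm sph}$. A fraction $e^{-3}=0.050$ of the decays occur too late to make baryons. A fraction of at most $1-\exp[-3(132/492)^2]=0.194$ occur before $T_0$, which leaves 0.756 in between. The efficiency $\kappa$ thus lies within $0.756\pm1.25\,(0.194+0.1\times0.756)$, that is,
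\begin{equation}
0.41<\kappa<1.1 .
\end{equation}
The decays increase the entropy by the fraction $Y_\sigma M_1\langle1/T\rangle$, which is below 3\% for $A_\infty\le0.29$. Including this dilution in $Y_B=-c\,\kappa\,\epsilon\,Y_\sigma$, we arrive at
\begin{equation}
4.2\times10^{-10}\,A_\infty<Y_B<1.4\times10^{-9}\,A_\infty .
\end{equation}
At $A_\infty=0.29$, the lower bound is $1.2\times10^{-10}$, which exceeds the observed value. Since $Y_B$ is continuous in $\lambda$ and negligible at $\lambda=0$, the observed asymmetry is attained. From Eq.~(\ref{abund}), this happens for $\lambda$ between about $1.5\times10^{-6}$ and $3\times10^{-6}$. We do not claim that 11 TeV is the lowest possible value of $M_1$.

\section{Dark Matter and Doubly Charged Higgs Properties}

The dark matter is now the lighter Majorana component of $N$. Because $f_R$ is small and the scalars are heavy, it annihilates like a pure higgsino and has the observed relic density for $m_E\simeq1.1$ TeV~\cite{cfs,pr}. The decays of $\sigma_1$ do not disturb this. At freeze-out, $T\simeq m_E/25$, we have $\Gamma_1t\ge27$. The remaining yield of $\sigma_1$ is then about $10^{-15}$ at most, compared with $4\times10^{-13}$ for dark matter.

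The $Z$ boson couples the two Majorana states only to each other. Xenon detectors cannot excite this transition for $\delta\gtrsim0.37$ MeV, and capture in the Sun gives the stronger limit $\delta>0.566$ MeV~\cite{pr}. Our example satisfies it. Gamma-ray line searches have begun to probe such a particle~\cite{hess}, but have not excluded it, given the uncertainty in the halo profile~\cite{fr}.

Equation~(\ref{bound}) supplies a limit from the other side. Suppose that $\sigma_1$ is produced thermally, so that $Y_\sigma\le45\zeta(3)/(2\pi^4g_*)\le2.6\times10^{-3}$. Suppose also that the asymmetry comes from decays occurring after the $L$-violating reactions have ended. Then $Y_B\le(28/79)|\epsilon|Y_\sigma$, and the observed value requires
\begin{equation}
\delta\lesssim3.3~{\rm MeV}\times h(z_2)\left(\frac{\bar m}{0.05~{\rm eV}}\right).
\label{dmax}
\end{equation}
For $M_2\ge2M_1\gg m_E$ and $\bar m\simeq0.05$ eV, this leaves
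\begin{equation}
0.57~{\rm MeV}\lesssim\delta\lesssim2.7~{\rm MeV},
\end{equation}
however heavy the scalars are. Conversely, the solar limit requires $h\gtrsim0.17$, so that $M_2\lesssim3.4M_1$. Searches with heavy nuclei~\cite{grw}, which aim at splittings beyond the reach of xenon, thus bear directly on this origin of the baryon asymmetry.

The conditions behind this window matter. It widens if $M_2$ approaches $M_1$, or if cancellations make $\bar m\gg m_3$, as Eq.~(\ref{dmax}) shows. If $f_L$ is comparable to $f_R$, the upper limit applies to $|f_R|u$ in place of $\delta$. The limit does not cover nonthermal production of $\sigma_1$. Nor does it cover the conversion of large flavor asymmetries into a net one by partial washout~\cite{aln}.

There are two further consequences. The lightest neutrino mass vanishes at one loop in our example, and it is at most of order $\delta|y_1|^2/16\pi^2\sim10^{-12}$ eV for any other direction of $y_1$. A similar result holds in the Type I case~\cite{hps}. Also, since $u=\delta/f_R$, the solar limit fixes how strongly the dilepton mode of $\xi^{++}$ is suppressed. For $m_W\ll M_\xi\ll M_1$,
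\begin{equation}
\frac{\Gamma(\xi^{++}\to l^+l^+)}{\Gamma(\xi^{++}\to W^+W^+)}\simeq\frac{v^4\sum_im_i^2}{4u^4M_\xi^2}\lesssim2\times10^{-5}\,f_R^4\left(\frac{500~{\rm GeV}}{M_\xi}\right)^2
\end{equation}
with normal ordering. A degenerate triplet below $2m_E$ should therefore be sought in $W^\pm W^\pm$, where the search of Ref.~\cite{atlas} reaches 350 GeV. Affleck--Dine leptogenesis with one triplet requires instead a vacuum expectation value below about 10 keV~\cite{bhm}, for which dileptons dominate. The decay mode of $\xi^{++}$ would tell the two mechanisms apart.

\section{Conclusion}

The Type II radiative seesaw can account for neutrino mass, dark matter, and the baryon asymmetry with its original particle content. Its neutrino mass matrix, Eq.~(\ref{mnu}), and its CP asymmetry are integrals of the same matrix, which leads to the sharp bound of Eq.~(\ref{bound}). We have shown by analytic bounds on the Boltzmann equations that the observed asymmetry is obtained with a 500 GeV triplet, 1.1 TeV dark matter, and dark scalars between 11 and 19 TeV. Neither a resonance nor an initial abundance is needed. This mechanism points to a dark-matter splitting of order 1 MeV, a nearly massless neutrino, and a doubly charged Higgs boson with negligible decay to leptons.

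\end{document}
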